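\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Complete graphs without a rainbow cycle of length 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1993 Erd\H os and Tuza asked how many edges of every color at every vertex force a rainbow copy of a given graph in an edge-colored complete graph on $n$ vertices. For the cycle of length 4 and four colors they showed that the threshold lies between $n/6$ and $(1/4-c)n$. We find the exact threshold for this cycle for any number $k\geq 4$ of colors and all large $n$. It is the least integer greater than $n/(3\cdot 2^{k-3})$.
\end{abstract}

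\section{Introduction}\label{sec:intro}

A subgraph of an edge-colored graph is \emph{rainbow} if its edges have pairwise different colors. A basic question about such subgraphs is how well each color has to be represented before a rainbow copy of a fixed graph $F$ becomes unavoidable. The best understood case is that of a triangle in a complete graph, since Gallai \cite{Gal67} described all colorings in which it does not occur.

The question has several versions. If the colors are arbitrary graphs on one vertex set, then one can bound their total size, as Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV04} did, or the size of each of them. The latter problem was solved asymptotically for the triangle by Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v S\'amal \cite{ADGMS20}, and for the path with 3 edges by Babi\'nski and Grzesik \cite{BG22}. Im, Kim, Lee and Seo \cite{IKLS23} studied it for trees, while Falgas-Ravry, Markstr\"om and R\"aty \cite{FMR24} considered minimum degree conditions for the triangle.

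This paper concerns an older version, due to Erd\H os and Tuza \cite{ET93}, in which the colors partition the edges of $K_n$. Let $d(n,F;k)$ be the least integer $d$ such that a rainbow copy of $F$ appears in every coloring of $K_n$ with $k$ colors in which each vertex is incident to at least $d$ edges of each color. Erd\H os and Tuza determined $d(n,K_3;3)$, which is about $n/4$. For the next cycle they proved that
\[\left\lfloor \frac n6\right\rfloor\leq d(n,C_4;4)\leq\left(\frac14-c\right)n\]
for some $c>0$ and large $n$, and left the right constant open. These bounds are recorded in Problem~811 of the collection \cite{Blo}, and we are not aware of any improvement on them. Later work concentrated on the question, repeated in \cite{Erd96}, whether a rainbow copy of $F$ is forced when there are $|E(F)|$ colors and all of them have the same degree at every vertex. Axenovich and Clemen \cite{AC24} answered it negatively for infinitely many cliques, and Clemen and Wagner \cite{CW23} for $K_4$.

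We close the gap for the cycle of length 4, and we do so for every number of colors.

\begin{theorem}\label{thm:main}
For every $k\geq4$ there exists $n_0$ such that for all $n\geq n_0$
\[d(n,C_4;k)=\lfloor f(k)n\rfloor+1,\qquad\text{where } f(k)=\frac{1}{3\cdot2^{k-3}}.\]
In particular, $d(n,C_4;4)=\lfloor n/6\rfloor+1$ for all large $n$.
\end{theorem}

In passing to a weighted problem we follow Babi\'nski and Grzesik \cite{BG22}. They trade a large colored graph for a weighted object with no lower-order terms, sort the vertices into clusters according to the colors of incident edges, and run an induction on the number of colors by discarding clusters and rescaling the weights. In our problem we reach the weighted object through a complete bipartite subgraph instead of the removal lemma. Also, every vertex now meets every color, so the clusters are defined by the colors of the edges going to a chosen set of vertices. It is convenient to write a colored complete bipartite graph as a matrix.

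\begin{definition}
A \emph{$k$-colored matrix} is a finite matrix with entries in $[k]$. It is
\begin{itemize}[nosep]
\item \emph{rainbow-free} if none of its $2\times2$ submatrices has four different entries,
\item \emph{full} if every row and every column contains all $k$ colors,
\item \emph{weighted} if its rows have positive weights with sum $1$, and so do its columns.
\end{itemize}
For a weighted matrix $M$, let $\alpha(M)$ be the minimum, over all rows $x$ and colors $i\in[k]$, of the total weight of the columns in which $x$ has color $i$. Let $\beta(M)$ be the same quantity with rows and columns interchanged.
\end{definition}

The weighted counterpart of Theorem~\ref{thm:main} reads as follows.

\begin{theorem}\label{thm:weight}
For every $k\geq3$, each weighted rainbow-free $k$-colored matrix $M$ satisfies
\[\alpha(M)\beta(M)\leq f(k)^2.\]
\end{theorem}

The product appears here because the induction passes through submatrices whose two sides have different weights. Its main ingredient is a decomposition in the spirit of Gallai's theorem (Claim~\ref{cla:blocks}), which holds for all full rainbow-free matrices with at least five colors and fails for four colors.

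Both theorems are sharp. For Theorem~\ref{thm:weight}, start from a Latin square of order $3$. Then repeatedly put two copies of the current matrix on the diagonal and fill the other two blocks with a new color. With uniform weights this gives $\alpha=\beta=f(k)$. For Theorem~\ref{thm:main}, split the vertices of $K_n$ into sets $A$ and $B$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and
\begin{itemize}[nosep,label=---]
\item for $k=4$, color the edge between the $i$-th vertex of $A$ and the $j$-th vertex of $B$ with the color in $\{1,2,3\}$ congruent to $i+j$ modulo $3$, and color all other edges with $4$;
\item for $k\geq5$, color all edges between $A$ and $B$ with $k$, and use the construction for $k-1$ colors inside $A$ and inside $B$.
\end{itemize}
A cycle has an even number of edges between $A$ and $B$, so no cycle of length 4 is rainbow. Each vertex has at least $\lfloor f(k)n\rfloor$ edges in each color. For $k=4$ this is the lower bound known from \cite{ET93}. It remains to show that more than $f(k)n$ edges of each color at each vertex force a rainbow $C_4$.

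Theorem~\ref{thm:weight} is obvious for $k=3$, since then $\alpha,\beta\leq\frac13$. Section~\ref{sec:general} collects notation and simple facts. We prove both theorems for $k=4$ in Section~\ref{sec:4}, and for $k\geq5$ in Section~\ref{sec:5}.

\section{General claims}\label{sec:general}

We write $x(z)$ for the entry in row $x$ and column $z$, and $N_i(x)$ for the set of columns $z$ with $x(z)=i$. The total weight of a set $S$ of rows or of columns is denoted by $\omega(S)$. For two rows $x$ and $y$ let
\[\Gamma(x,y)=\bigl\{\{x(z),y(z)\}: z \text{ is a column with } x(z)\neq y(z)\bigr\}.\]
A pair of colors $\{i,j\}$ is abbreviated to $ij$. In a colored complete graph $x(z)$ stands for the color of the edge $xz$, and $\Gamma(x,y)$ is defined in the same way, with $z$ ranging over the vertices other than $x$ and $y$.

The first claim will be used constantly, mostly without reference.

\begin{claim}\label{cla:pairs}
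Let $x,y$ be two rows of a rainbow-free matrix, or two vertices of a colored complete graph without a rainbow $C_4$. Then any two pairs in $\Gamma(x,y)$ intersect. Consequently, $\Gamma(x,y)$ is either a \emph{star}, meaning that some color (a \emph{center}) belongs to all its pairs, or a \emph{triangle}, meaning that it consists of the three pairs formed by three colors.
\end{claim}

\begin{proof}
If $z$ and $z'$ gave disjoint pairs, then $x(z),y(z),x(z'),y(z')$ would be four different colors. Every intersecting family of pairs is a star or a triangle.
\end{proof}

Observe also that merging several colors into one never creates a rainbow submatrix or a rainbow cycle. This gives the rescaling step of the induction.

\begin{claim}\label{cla:rescale}
Let $M$ be a weighted rainbow-free matrix, and let $R$, $C$ and $I$ be nonempty sets of rows, columns and colors. Suppose that an entry with a color from $I$ has its row in $R$ if and only if it has its column in $C$. Then there exists a weighted rainbow-free $|I|$-colored matrix $M'$ with
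\[\alpha(M')\beta(M')\geq\frac{\alpha(M)\beta(M)}{\omega(R)\omega(C)}.\]
\end{claim}

\begin{proof}
Take the submatrix $R\times C$ and replace every color outside $I$ by one fixed color from~$I$. Divide the weights of the rows by $\omega(R)$ and the weights of the columns by $\omega(C)$. The remaining rows and columns have lost no entry with a color from $I$, so $\alpha(M')\geq\alpha(M)/\omega(C)$ and $\beta(M')\geq\beta(M)/\omega(R)$.
\end{proof}

Any partition of the vertices of a colored $K_n$ into sets $R$ and $C$ defines a matrix $R\times C$, which is rainbow-free if there is no rainbow $C_4$. The next claim lets us make this matrix full.

\begin{claim}\label{cla:sample}
Fix $k$ and $\delta>0$, and let $n$ be large. Suppose that $K_n$ is colored with $k$ colors and every vertex has more than $\delta n$ edges in each color. Then for every set $T$ of at most four vertices there exists a set $R$ of at most $\sqrt n$ vertices, disjoint from $T$, such that every vertex sends edges of all $k$ colors to $R$.
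\end{claim}

\begin{proof}
Draw $\lfloor\sqrt n\rfloor$ vertices outside $T$ independently and uniformly at random. The probability that some vertex misses some color is at most $kn(1-\delta/2)^{\lfloor\sqrt n\rfloor}<1$.
\end{proof}

\section{Four colors}\label{sec:4}

In the next two claims $M$ is a weighted, full and rainbow-free $4$-colored matrix, and $\alpha=\alpha(M)$. We call two rows \emph{distant} if the columns in which they agree have total weight less than $2\alpha$. We show that this can happen in only one way.

\begin{claim}\label{cla:star}
If rows $x,y$ are distant and $\Gamma(x,y)$ is a star with center $i$, then every column belongs to $N_i(x)\cup N_i(y)$.
\end{claim}

\begin{proof}
We may assume that the center is $1$. The rows $x$ and $y$ agree in every column outside $N_1(x)\cup N_1(y)$. Suppose that such a column $z$ exists, say with $x(z)=y(z)=2$.

As the rows are distant, one of the sets $N_3(x)\cap N_3(y)$ and $N_4(x)\cap N_4(y)$ has weight less than $\alpha$. By symmetry, let it be the second one. Each of the two rows has color $4$ on weight at least $\alpha$, so there are columns $s$ and $t$ with
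\[x(s)=1,\quad y(s)=4,\qquad x(t)=4,\quad y(t)=1.\]

Take a row $u$ with $u(z)=3$. The pair $23$ lies in both $\Gamma(u,x)$ and $\Gamma(u,y)$, so neither of them contains $14$. Hence $u$ does not have color $4$ on $N_1(x)\cup N_1(y)$, and $u(s),u(t)\in\{2,3\}$. Write $a=u(s)$ and $\{a,b\}=\{2,3\}$.

Column $s$ gives $a4\in\Gamma(u,y)$. Thus $1b\notin\Gamma(u,y)$, and $u$ does not have color $b$ on $N_1(y)$. In particular $u(t)=a$. Now column $t$ gives $a4\in\Gamma(u,x)$, so $u$ does not have color $b$ on $N_1(x)$ either.

Therefore both $N_4(u)$ and $N_b(u)$ consist of columns in which $x$ and $y$ agree. Together they have weight at least $2\alpha$, a contradiction.
\end{proof}

\begin{claim}\label{cla:triangle}
If rows $x,y$ are distant, then $\Gamma(x,y)$ is not a triangle.
\end{claim}

\begin{proof}
Suppose that $\Gamma(x,y)=\{23,24,34\}$. In this proof $i,j,\ell$ always denote the colors $2,3,4$ in some order. The columns split into the following clusters: the set $N=N_1(x)=N_1(y)$, the set $E$ of the other columns in which $x$ and $y$ agree, and the three sets $W_{ij}$ of columns $z$ with $\{x(z),y(z)\}=\{i,j\}$. Since $\omega(N)\geq\alpha$ and $\omega(N\cup E)<2\alpha$, we have $\omega(E)<\alpha$.

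Let $u$ be a row having color $i$ somewhere on $N$. Then $1i$ lies in both $\Gamma(u,x)$ and $\Gamma(u,y)$. So $u$ cannot have color $j$ in a column in which $x$ or $y$ has color $\ell$, and the same holds with $j$ and $\ell$ interchanged. Thus
\begin{equation}\label{eq:where}
N_j(u)\subseteq N\cup E\cup W_{ij},\qquad\text{and $u$ has only the colors $1$ and $i$ on $W_{j\ell}$.}
\end{equation}
Assume that $u$ also has color $j$ on $N$. Applying \eqref{eq:where} twice gives $N_\ell(u)\subseteq N\cup E$, and since $\omega(E)<\alpha$, color $\ell$ appears on $N$ too. By the same argument all of $N_2(u),N_3(u),N_4(u)$ lie in $N\cup E$, which is impossible as $\omega(N\cup E)<2\alpha$. So color $j$ does not appear on $N$, and \eqref{eq:where} together with $\omega(E)<\alpha$ shows that
\begin{equation}\label{eq:somewhere}
\text{a row having color $i$ on $N$ has color $j$ somewhere on $W_{ij}$.}
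\end{equation}

Fix a column $z\in N$ and rows $u_2,u_3,u_4$ with $u_i(z)=i$. Then $ij\in\Gamma(u_i,u_j)$. By \eqref{eq:somewhere} there is $t\in W_{i\ell}$ with $u_i(t)=\ell$. By \eqref{eq:where} we have $u_j(t)\in\{1,j\}$, and $1\ell$ is disjoint from $ij$, so $u_j(t)=j$. Hence $j\ell\in\Gamma(u_i,u_j)$, and symmetrically $i\ell\in\Gamma(u_i,u_j)$. It follows that no pair in $\Gamma(u_i,u_j)$ contains color $1$. So the three rows have color $1$ on the same set of columns, which we call $N'$. We have also seen that each set $W_{i\ell}$ contains a column outside $N'$.

Next we show that $N'\subseteq N$. Consider any column $t\notin N'$ with $x(t)=i$ and $y(t)=j$. By \eqref{eq:where}, $u_\ell(t)=\ell$. Hence $i\ell\in\Gamma(u_\ell,x)$ and $j\ell\in\Gamma(u_\ell,y)$, which implies
\begin{equation}\label{eq:avoid}
N'\cap N_j(x)=\emptyset\qquad\text{and}\qquad N'\cap N_i(y)=\emptyset.
\end{equation}
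Since $\omega(E)<\alpha$, there is a column $t'$ with $y(t')=i$ and $x(t')\neq i$. It lies outside $N'$ by \eqref{eq:avoid}. Applying \eqref{eq:avoid} to $t'$ in place of $t$ gives $N'\cap N_i(x)=\emptyset$. So $N'$ avoids both $N_i(x)$ and $N_j(x)$. Such a column $t$ exists in each of the three sets $W_{ij}$, and therefore $N'\subseteq N$.

Finally, take a column $z'\in N'$ and a row $v$ with $v(z')=3$. By \eqref{eq:somewhere} there is $t\in W_{34}$ with $v(t)=4$. As $t\notin N'$, \eqref{eq:where} gives $u_2(t)=2$, while $u_2(z')=1$. The rows $u_2,v$ and the columns $z',t$ form a rainbow submatrix, a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:weight} for $k=4$. Suppose that a weighted rainbow-free matrix has $\alpha\beta>\frac1{36}$. It is then full. Transposing it if necessary, we may assume that $\alpha\geq\beta$, so $\alpha>\frac16$.

Choose two rows independently according to their weights. In a fixed column every color has weight at least $\beta$, so by convexity the two rows agree there with probability at most
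\[g(\beta)=(1-3\beta)^2+3\beta^2.\]
If $\beta\leq\frac16$, then $18\beta g(\beta)=1+(6\beta-1)^3\leq1<36\alpha\beta$. If $\frac16<\beta\leq\frac14$, then $g(\beta)=\frac14+12(\beta-\frac14)^2<\frac13$. In both cases $g(\beta)<2\alpha$, so some two rows $x,y$ are distant. By Claims~\ref{cla:pairs}, \ref{cla:star} and~\ref{cla:triangle} there is a color $i$ with $\omega(N_i(x))+\omega(N_i(y))\geq1$. However, each of these two weights is at most $1-3\alpha<\frac12$. This contradiction proves Theorem~\ref{thm:weight} for $k=4$.

To obtain the exact bound for complete graphs we need two vertices that are distant with room to spare. Let $q(x,y)$ be the number of vertices $z\notin\{x,y\}$ with $x(z)=y(z)$.

\begin{claim}\label{cla:slack}
There exists $\eta>0$ such that the following holds for all large $n$. If $K_n$ is colored with four colors without a rainbow $C_4$, and every vertex has more than $n/6$ edges in each color, then $q(x,y)\leq(\frac13-\eta)n$ for some two vertices $x,y$.
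\end{claim}

\begin{proof}
Let $d_i(z)$ be the degree of $z$ in color $i$. By convexity $\sum_i d_i(z)^2\leq(n/2)^2+3(n/6)^2=n^2/3$. Summing over ordered pairs of distinct vertices, we get
\[\sum_{x\neq y}q(x,y)=\sum_z\sum_i d_i(z)(d_i(z)-1)\leq n\left(\frac{n^2}3-(n-1)\right)\leq n(n-1)\cdot\frac n3.\]
So the average value of $q$ is at most $n/3$. We show that a positive proportion of pairs lies well above this value.

By Claim~\ref{cla:pairs}, for any $x,y$ some color $i$ belongs either to all pairs in $\Gamma(x,y)$ or to none of them. Label $xy$ with one of the eight possibilities that applies to it. By Ramsey's theorem there is a constant $m$ such that any $m$ vertices include a set $S$ of seven vertices whose $21$ pairs have the same label. Consider the seven edges from a vertex $z\notin S$ to $S$.

If the label is of the first kind, then these edges use at most two colors, so at least $9$ pairs of them agree. If it is of the second kind, then either all these edges have color $i$, which happens for at least $n/6-6$ vertices $z$, or they use at most three colors and at least $5$ pairs of them agree. Hence the sum of $q$ over the pairs in $S$ is at least
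\[\min\left\{9(n-7),\ 5(n-7)+16\left(\frac n6-6\right)\right\}=\frac{23}{3}n-131.\]
As $\frac{23}{63}>0.36$, some pair in $S$ has $q>0.36n$.

Thus every set of $m$ vertices contains such a pair, and so the proportion of such pairs is at least $1/\binom m2$. Since the average of $q$ is at most $n/3$, the claim holds with $\eta=\frac1{50}/\binom m2$.
\end{proof}

We finish the section with the proof of Theorem~\ref{thm:main} for $k=4$. Suppose that $n$ is large, every vertex has more than $n/6$ edges in each color, and there is no rainbow $C_4$. Take $x,y$ from Claim~\ref{cla:slack}. Every vertex has fewer than $n/2-1$ edges in each color. So for each $i\in[4]$ there is a vertex $z_i\notin\{x,y\}$ that is joined in color $i$ to neither $x$ nor $y$.

Apply Claim~\ref{cla:sample} with $T=\{z_1,z_2,z_3,z_4\}$ and add $x,y$ to the resulting set. We obtain a set $R$ with $|R|\leq\sqrt n+2$, whose complement $C$ contains $T$. The matrix $R\times C$ is full and rainbow-free, and each of its rows contains every color more than $n/6-|R|$ times. Since
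\[q(x,y)\leq\left(\frac13-\eta\right)n<2\left(\frac n6-|R|\right),\]
the rows $x$ and $y$ are distant with respect to uniform weights. By Claims~\ref{cla:pairs}, \ref{cla:star} and~\ref{cla:triangle}, for some color $i$ every column belongs to $N_i(x)\cup N_i(y)$. This is false for the column $z_i$, and the proof for four colors is complete.

\section{At least five colors}\label{sec:5}

With five or more colors, fullness alone forces a rigid structure. For colors $a\neq b$ let $B_{ab}$ be the bipartite graph on the rows and columns of a matrix whose edges are the entries of color $a$ or~$b$.

\begin{claim}\label{cla:disconnected}
If $k\geq5$, then in every full rainbow-free $k$-colored matrix some graph $B_{ab}$ is disconnected.
\end{claim}

\begin{proof}
Merging the colors $5,\ldots,k$ can only add edges to the graphs $B_{ab}$ with $a,b\leq5$, so we may assume that $k=5$.

A column is \emph{uniform} on a nonempty set $U$ of rows if all rows of $U$ have the same color in it. For a pair of colors $J$, we say that $(U,J)$ is \emph{admissible} if
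\begin{enumerate}[nosep,label=(\roman*)]
\item in every column that is not uniform on $U$, some row of $U$ has a color from $J$, and
\item some column is uniform on $U$ with a color outside $J$.
\end{enumerate}
A single row is admissible with any $J$. Choose an admissible $(U,J)$ with $|U|$ as large as possible, and assume that $J=\{1,2\}$. Let $Z_i$ be the set of columns that are uniform on $U$ with color $i$. By~(i), in each column outside $Z_3\cup Z_4\cup Z_5$ some row of $U$ has color $1$ or $2$.

For a row $w$, let $\Gamma_w$ be the set of pairs $ij\subseteq\{3,4,5\}$ such that $w$ has color $j$ somewhere on $Z_i$ or color $i$ somewhere on $Z_j$. Then $\Gamma_w\subseteq\Gamma(w,u)$ for every $u\in U$. Call $w$ \emph{external} if $\Gamma_w\neq\emptyset$. No row of $U$ is external, and external rows exist by (ii) and fullness.

Let $w$ be external, let $ij\in\Gamma_w$, and let $\{i,j,\ell\}=\{3,4,5\}$. In a column that is not uniform on $U\cup\{w\}$, the row $w$ differs from some $u\in U$, and then one of these two rows has color $i$ or $j$ there. So $(U\cup\{w\},ij)$ satisfies (i). By maximality it fails (ii), that is,
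\begin{equation}\label{eq:differs}
N_1(w)\cap Z_1=N_2(w)\cap Z_2=N_\ell(w)\cap Z_\ell=\emptyset.
\end{equation}
The pairs $1\ell$ and $2\ell$ are disjoint from $ij$, so $w$ does not have color $\ell$ outside $Z_3\cup Z_4\cup Z_5$. Hence
\begin{equation}\label{eq:confined}
N_\ell(w)\subseteq Z_i\cup Z_j\qquad\text{whenever } ij\in\Gamma_w.
\end{equation}
Since $N_\ell(w)\neq\emptyset$, it follows that $\Gamma_w$ contains at least two pairs.

Now take a column in which some row of $U$ has color $1$. By \eqref{eq:differs}, it is not uniform on $U\cup\{w\}$. So for some $u\in U$ and some color $p$ we have $1p\in\Gamma(w,u)$. This pair meets every pair in $\Gamma_w$. Therefore $\Gamma_w=\{pr,pr'\}$, where $\{p,r,r'\}=\{3,4,5\}$. We call $p$ the \emph{center} of~$w$. From \eqref{eq:confined} and $rr'\notin\Gamma_w$ we get
\begin{equation}\label{eq:center}
N_r(w)\cup N_{r'}(w)\subseteq Z_p.
\end{equation}
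In a column $z\in Z_r$ we thus have $w(z)\notin\{r,r'\}$, and the pair $\{r,w(z)\}$ must meet $pr'$. Hence $w$ has color $p$ on all of $Z_r$, and likewise on all of $Z_{r'}$.

We show that all external rows have the same center. Suppose that $w$ has center $3$ and $w'$ has center $4$. Then $w$ has color $5$ somewhere on $Z_3$, where $w'$ has color $4$. Similarly, $w'$ has color $5$ somewhere on $Z_4$, where $w$ has color $3$. So $35,45\in\Gamma(w,w')$. Take a column $s$ with $w(s)=1$. Then $w'(s)\in\{1,5\}$. The value $5$ is impossible, because it would put $s$ in $Z_4$, where $w$ has color $3$. So $w'(s)=1$. For every $u\in U$ we have $34,35\in\Gamma(w,u)$, which gives $u(s)\in\{1,3\}$, and $34,45\in\Gamma(w',u)$, which gives $u(s)\in\{1,4\}$. Thus $s\in Z_1$, contrary to \eqref{eq:differs}.

Assume that the common center is $3$. By \eqref{eq:center}, external rows have the colors $4$ and $5$ only on $Z_3$. Conversely, a row with color $4$ or $5$ on $Z_3$ is external. So the external rows and the columns of $Z_3$ form a nonempty union of components of $B_{45}$, and this union does not meet $U$.
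\end{proof}

To go further we use the theorem of Gallai \cite{Gal67}, in the form given by Gy\'arf\'as and Simonyi \cite{GS04}: if a complete graph on at least two vertices is edge-colored without a rainbow triangle, then its vertices can be partitioned into at least two nonempty parts so that all edges between any two parts have the same color, and at most two colors in total appear between the parts.

\begin{claim}\label{cla:blocks}
Let $M$ be a full rainbow-free $k$-colored matrix with $k\geq5$. Then there exist $s\in\{1,2\}$, a set of $s$ colors, and partitions of the rows and of the columns into nonempty sets $R_1,\ldots,R_t$ and $C_1,\ldots,C_t$ with $t\geq2^s$, such that every entry outside the blocks $R_i\times C_i$ has one of these $s$ colors.
\end{claim}

\begin{proof}
Take a disconnected graph $B_{ab}$ from Claim~\ref{cla:disconnected}, and let its components have row sets $X_1,\ldots,X_m$ and column sets $Y_1,\ldots,Y_m$. All these sets are nonempty.

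Suppose that two rows of $X_i$ have the colors $a$ and $b$ in a common column. Then they agree outside $Y_i$, because neither of them has color $a$ or $b$ there. Every column contains both $a$ and $b$, so any two rows with a common neighbor in $B_{ab}$ agree outside $Y_i$. By connectivity, all rows of $X_i$ agree outside $Y_i$. In the same way all columns of $Y_j$ agree outside $X_j$. Hence for $i\neq j$ all entries of $X_i\times Y_j$ have the same color $c_{ij}\notin\{a,b\}$.

An entry $a$ in $X_i\times Y_i$ and an entry $b$ in $X_j\times Y_j$ span a submatrix with colors $a,b,c_{ij},c_{ji}$. Thus $c_{ij}=c_{ji}$, and these colors define a coloring of $K_m$. For distinct $i,j,\ell$, an entry $a$ in $X_i\times Y_i$, a row of $X_j$ and a column of $Y_\ell$ span a submatrix with colors $a,c_{ij},c_{i\ell},c_{j\ell}$. So this coloring has no rainbow triangle.

Merge the components according to the partition given by Gallai's theorem. If it has at least four parts, take $s=2$. If it has two parts, take $s=1$. If it has three parts, then one of them is joined to the other two in the same color, so we merge those two and take $s=1$.
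\end{proof}

We call the $k-s\geq3$ colors not listed in Claim~\ref{cla:blocks} \emph{inner}. They appear only inside the blocks.

Theorem~\ref{thm:weight} for $k\geq5$ now follows by induction. We may assume that $\alpha(M)\beta(M)>0$, so $M$ is full. For the blocks from Claim~\ref{cla:blocks} we have
\[\sum_{i=1}^t\sqrt{\omega(R_i)\omega(C_i)}\leq\sum_{i=1}^t\frac{\omega(R_i)+\omega(C_i)}2=1.\]
Hence $\omega(R_i)\omega(C_i)\leq4^{-s}$ for some $i$. Applying Claim~\ref{cla:rescale} to this block and the inner colors, we obtain
\[\alpha(M)\beta(M)\leq4^{-s}f(k-s)^2=f(k)^2.\]

It remains to prove Theorem~\ref{thm:main} for $k\geq5$, again by induction on $k$. Suppose that $n$ is large, there is no rainbow $C_4$, and every vertex has at least $d>f(k)n$ edges in each color. Take $R$ from Claim~\ref{cla:sample} with $T=\emptyset$, and let $C$ be its complement. Every vertex sends edges of all colors to $R$, and also to $C$, because $d>|R|$. Apply Claim~\ref{cla:blocks} to the matrix $R\times C$, and say that the vertices of $R_i\cup C_i$ lie in the $i$-th block. Let $H$ be the spanning subgraph of $K_n$ formed by all edges with inner colors, including those inside $R$ and inside $C$.

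\begin{claim}\label{cla:component}
The graph $H$ has a component with at most $n/2^s$ vertices, or a bipartite component with at most $2n/2^s$ vertices.
\end{claim}

\begin{proof}
If $x\in R$ and $z\in C$ are adjacent in $H$, then they lie in the same block. The same is true if they are joined by a rainbow path with three edges in $H$, since otherwise the edge $xz$ would complete a rainbow $C_4$.

Let $v$ be any vertex, and let $z,z'\in C$ be joined to $v$ by edges of two different inner colors. Choose $x\in R$ joined to $z$ in a third inner color. The edge $xz$ and the rainbow path $xzvz'$ show that $z$ and $z'$ lie in the same block. Since $v$ sends all inner colors to $C$, all its $H$-neighbors in $C$ lie in one block. Denote its index by $\gamma(v)$. Similarly, all $H$-neighbors of $v$ in $R$ lie in one block, with index $\rho(v)$.

Let $uv$ be an edge of $H$. We can extend it to a rainbow path $xuvz$ in $H$ with $x\in R$ and $z\in C$. This gives $\rho(u)=\gamma(v)$, and symmetrically $\rho(v)=\gamma(u)$. So the values of $\rho$ and $\gamma$ are interchanged along every edge of $H$. Consequently, $\gamma$ takes at most two values on each component, and only one value on a component that is not bipartite.

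Each vertex $x\in R_i$ has $\gamma(x)=i$, so $\gamma$ takes at least $t\geq2^s$ values. Hence, if the bipartite components are counted twice, there are at least $2^s$ components. The claim follows by averaging.
\end{proof}

Let $K$ be the vertex set of a component given by Claim~\ref{cla:component}, and merge all colors that are not inner with one inner color. This leaves $k-s$ colors, and every vertex of $K$ has at least $d$ edges of each of them inside $K$.

Suppose first that $|K|\leq n/2^s$. Then $d>f(k-s)|K|$. For $k-s=3$ this is impossible, since $3d<|K|$. For $k-s\geq4$ the set $K$ is large, as $|K|>d$, so the induction hypothesis gives a rainbow $C_4$ in $K$.

Suppose now that the component is bipartite, with sides $A$ and $B$, and that $|K|\leq2n/2^s$. The matrix $A\times B$ with uniform weights satisfies
\[\alpha\beta\geq\frac{d^2}{|A||B|}\geq\frac{4d^2}{|K|^2}>4^sf(k)^2=f(k-s)^2,\]
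which contradicts Theorem~\ref{thm:weight}. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

The separate treatment of four colors is needed, because Claim~\ref{cla:disconnected} fails for $k=4$. To see this, index the rows and the columns by $[4]\times\mathbb Z_2$. Put $h(i,j)=1$ for $(i,j)\in\{(1,4),(4,3),(3,1)\}$ and $h(i,j)=0$ otherwise. Let the entry in row $(i,\sigma)$ and column $(j,\tau)$ be $i$ if $\sigma+\tau+h(i,j)$ is even, and $j$ otherwise. Every color forms a connected spanning graph. In a rainbow submatrix the first coordinates $i,i'$ of the rows and $j,j'$ of the columns would be all different, and exactly two entries would come from their rows. But in that situation $h(i,j)+h(i,j')+h(i',j)+h(i',j')=1$, so the number of such entries is odd. It would be interesting to describe all full rainbow-free $4$-colored matrices.

We did not try to optimize $n_0$ in Theorem~\ref{thm:main}. A more important problem is to find $d(n,C_\ell;k)$ for longer cycles. In particular, Erd\H os \cite{Erd96} asked whether every coloring of $K_{6m+1}$ with six colors, each of degree $m$ at every vertex, contains a rainbow $C_6$. Our proofs rest on the fact that a cycle of length 4 is visible from just two of its vertices, and they do not answer this question.

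\begin{thebibliography}{99}
\bibitem{ADGMS20} R. Aharoni, M. DeVos, S. Gonz\'alez Hermosillo de la Maza, A. Montejano and R. \v S\'amal, A rainbow version of Mantel's theorem, \emph{Adv. Comb.} (2020), Paper No. 2.
\bibitem{AC24} M. Axenovich and F. C. Clemen, Rainbow subgraphs in edge-colored complete graphs: answering two questions by Erd\H os and Tuza, \emph{J. Graph Theory} 106 (2024).
\bibitem{BG22} S. Babi\'nski and A. Grzesik, Graphs without a rainbow path of length 3, arXiv:2211.02308.
\bibitem{Blo} T. F. Bloom, Erd\H os problems, Problem 811, \url{https://www.erdosproblems.com/811}.
\bibitem{CW23} F. C. Clemen and A. Z. Wagner, Balanced edge-colorings avoiding rainbow cliques of size four, \emph{Electron. J. Combin.} 30 (2023).
\bibitem{Erd96} P. Erd\H os, Some of my favourite problems on cycles and colourings, \emph{Tatra Mt. Math. Publ.} 9 (1996), 7--9.
\bibitem{ET93} P. Erd\H os and Zs. Tuza, Rainbow subgraphs in edge-colorings of complete graphs, in: Quo vadis, graph theory?, \emph{Ann. Discrete Math.} 55 (1993), 81--88.
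\bibitem{FMR24} V. Falgas-Ravry, K. Markstr\"om and E. R\"aty, Minimum degree conditions for rainbow triangles, \emph{J. Graph Theory} 107 (2024).
\bibitem{Gal67} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.
\bibitem{GS04} A. Gy\'arf\'as and G. Simonyi, Edge colorings of complete graphs without tricolored triangles, \emph{J. Graph Theory} 46 (2004), 211--216.
\bibitem{IKLS23} S. Im, J. Kim, H. Lee and H. Seo, On rainbow Tur\'an densities of trees, arXiv:2312.15956.
\bibitem{KSSV04} P. Keevash, M. Saks, B. Sudakov and J. Verstra\"ete, Multicolour Tur\'an problems, \emph{Adv. in Appl. Math.} 33 (2004), 238--262.
\end{thebibliography}

\end{document}
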